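# A short proof of the Gaussian coding theorem under mean and variance constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood and Wagner determined the second-order performance of the Gaussian channel when the mean and the variance of the codeword power are constrained. We give a short, self-contained proof of their achievability and converse theorems. Both follow from one event: the output is more than $\beta$ times as long as the noise. The probability of this event is monotone in the input power, so the ordinary central limit theorem evaluates it uniformly over all powers. The proof uses no Bessel functions, output-density comparisons, typical sets, Berry–Esseen estimates or earlier coding theorems. It also produces deterministic codes that satisfy the constraints exactly.

## 1. The theorem

The channel is $Y=X+Z$ in $\mathbb R^n$, where $Z\sim\mathcal N(0,NI_n)$ is independent of $X$ and $N>0$. The power of a word $x$ is $c(x)=|x|^2/n$. Logarithms are natural, and $\Phi$ is the standard normal distribution function.

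A *deterministic code* with $M$ messages consists of words $x_1,\dots,x_M$ and a partition of $\mathbb R^n$ into Borel decoding sets $D_1,\dots,D_M$. A general *code* may also depend on a random seed, independent of the message and the noise. This covers both shared and private randomness. The message is uniform, and $X$ is the transmitted word. All probabilities and moments are averaged over the message, the noise and the seed.

Fix $\Gamma>0$ and $V\ge0$. A code is *admissible* if
$$
\mathbb E\,c(X)\le\Gamma,\qquad \operatorname{Var}c(X)\le V/n .
$$
Let $P_e^*(n,M)$ be the infimum of the error probability $P_e$ over admissible codes with $M$ messages. Let $M^*(n,\epsilon)$ be the largest $M$ with $P_e^*(n,M)\le\epsilon$.

The capacity, its derivative in $\Gamma$, and the dispersion are
$$
C=\frac12\log\Big(1+\frac\Gamma N\Big),\qquad
\lambda=\frac1{2(\Gamma+N)},\qquad
\sigma^2=\frac{\Gamma^2+2\Gamma N}{2(\Gamma+N)^2}.
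$$
In [1] these are written $C(\Gamma)$, $C'(\Gamma)$ and $V(\Gamma)$. Put
$$
\mathcal K(a,v)=\inf\{\mathbb E\,\Phi(\Pi):\ \mathbb E\,\Pi=a,\ \operatorname{Var}\Pi\le v\},
$$
$$
k(r)=\mathcal K\Big(\frac r\sigma,\frac{\lambda^2V}{\sigma^2}\Big),\qquad
M_n(r)=\big\lceil e^{nC+r\sqrt n}\big\rceil .
$$

**Theorem 1** (Mahmood and Wagner [1, Theorems 1 and 2]). *For every $r\in\mathbb R$ and every $\epsilon\in(0,1)$,*
$$
\lim_{n\to\infty}P_e^*(n,M_n(r))=k(r), \tag{1}
$$
$$
\lim_{n\to\infty}\frac{\log M^*(n,\epsilon)-nC}{\sqrt n}=\max\{t\in\mathbb R:k(t)\le\epsilon\}. \tag{2}
$$

## 2. Previous proofs and what is new

### Previous results

The case $V=0$ is the classical normal approximation for equal-power codes; see Shannon [6], Hayashi [7], and Polyanskiy, Poor and Verdú [8]. Mahmood and Wagner introduced the mean and variance constraint for discrete channels [4]. I know of two proofs for the Gaussian channel.

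- **The original proof [1].** Achievability uses a minimizer for $\mathcal K$ with at most three atoms, and a corresponding mixture of spheres. The output densities are written in terms of Bessel functions. Uniform asymptotic expansions then compare them with each other and with a Gaussian density. The converse splits the inputs into three power ranges, applies the Berry–Esseen theorem, and controls a power-dependent variance. The converse for $V=0$ and most of the properties of $\mathcal K$ are imported.
- **The proof in [2].** This treats more general "multifaceted" constraints. Achievability again uses a mixture of spheres. The converse uses a quantitative normal approximation, compactness in the Prokhorov metric, a description of extreme points, and Bauer's maximum principle.

Recently Mahmood, Wagner and Wilde [3] proved the analogous theorem for finite-input classical–quantum channels, with an $O(\log n)$ remainder. They also showed that for $v>0$ the minimizer for $\mathcal K(a,v)$ has exactly two atoms. Their code sends a header naming a cost level, followed by a constant-composition code for that level. Their theorem does not cover the Gaussian channel.

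One could shorten [1] by combining such a header with the classical equal-power theorem. One could also quote a known density-ratio bound for spherical inputs, such as [9, Proposition 2]. Either route leaves the analysis of spherical codes inside the quoted result.

### What is new

1. **One event gives both bounds.** Lemma 2 bounds the optimal error above and below by the same probability, for any prescribed codeword powers. Its achievability half depends only on the directions of the competing codewords, so different power levels never have to be compared.
2. **Monotonicity replaces the uniform estimates.** Lemma 3 approximates this probability uniformly over all powers in $[0,\infty)$. No case split on the power or on $V$ is needed, and neither is a minimizer for $\mathcal K$.
3. **The conclusions are stronger.** The converse holds for random codes, and the matching codes are deterministic. In [1] the constraints are met on average over a random codebook. The argument also gives the main theorem of [2] without its semicontinuity and growth hypotheses (Section 6).

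The whole proof of Theorem 1 is in Sections 3–5. It includes the classical case $V=0$. Beyond elementary probability, it uses only the i.i.d. central limit theorem and Slutsky's lemma.

### Credit for the ingredients

The picture $M\approx(|Y|/|Z|)^n$ and the use of cones and random directions are due to Shannon [5, 6]. Lemma 2(a) is an instance of the information-spectrum converse of Verdú and Han [10] and Hayashi and Nagaoka [11]; see also [8]. We take a Gaussian reference law and choose the threshold so that the normalizing constants cancel. Vazquez-Vilar [12] studied converses with Gaussian reference laws of arbitrary variance. Inequality (3) below is a standard spherical-cap bound, of the kind used for correlation decoding by Lomnitz and Feder [13, Lemma 4]. All the bounds we use are proved here. The contribution is to make them meet in a single monotone event.

## 3. A two-sided bound at finite blocklength

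Dividing all signals by $\sqrt N$ replaces $(\Gamma,V,N)$ by $(\Gamma/N,V/N^2,1)$. This leaves $C$, $\sigma$, $\lambda^2V$ and $\lambda(c(X)-\Gamma)$ unchanged. So from now on $N=1$.

Let $n\ge2$ and $\beta>1$. Say that a word $x$ **fits** an output $y$ if
$$
\beta\,|y-x|<|y| .
$$
A transmitted word $x$ of power $s$ fails to fit the output with probability
$$
F_{n,\beta}(s)=\mathbb P\big(|x+Z|\le\beta|Z|\big).
$$
By rotation invariance, this depends on $x$ only through $s$.

**Lemma 2.**

*(a) Every code with $M$ messages satisfies*
$$
P_e\ \ge\ \mathbb E\,F_{n,\beta}(c(X))-\beta^n/M .
$$

*(b) For any $s_1,\dots,s_M\ge0$ there is a deterministic code with $c(x_m)=s_m$ for all $m$ and*
$$
P_e\ \le\ \mathbb E\,F_{n,\beta}(c(X))+M/\beta^{n-1}.
$$

*Proof.* (a) By conditioning on the seed, it suffices to treat a deterministic code. Let $\varphi$ be the density of $Z$. If $x_m$ does not fit $y$, then $|y-x_m|\ge|y/\beta|$, and so $\varphi(y-x_m)\le\varphi(y/\beta)$. Hence
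$$
\mathbb P(X\text{ does not fit }Y\text{ and decoding is correct})
\le\frac1M\sum_{m=1}^M\int_{D_m}\varphi(y/\beta)\,dy=\frac{\beta^n}M .
$$
Therefore $\mathbb E\,F_{n,\beta}(c(X))=\mathbb P(X\text{ does not fit }Y)\le P_e+\beta^n/M$.

(b) Let $G$ be a standard Gaussian vector in $\mathbb R^n$. We claim that, for every $y$,
$$
\mathbb P(\text{some scalar multiple of }G\text{ fits }y)\le\beta^{-(n-1)} . \tag{3}
$$
Nothing fits $y=0$. For $y\ne0$, rotate $y$ onto the first axis and write $G=(G_1,G')$ with $G'\in\mathbb R^{n-1}$. The distance from $y$ to the line $\mathbb RG$ is $|y|\,|G'|/|G|$. So the event in (3) is $\beta|G'|<|G|$, that is,
$$
G_1^2>(\beta^2-1)|G'|^2 .
$$
Condition on $G'$ and use the Gaussian tail bound $\mathbb P(|G_1|>t)\le e^{-t^2/2}$ for $t\ge0$. The event has probability at most
$$
\mathbb E\,e^{-(\beta^2-1)|G'|^2/2}
=\Big(\int_{\mathbb R}\frac{e^{-\beta^2t^2/2}}{\sqrt{2\pi}}\,dt\Big)^{n-1}
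=\beta^{-(n-1)} .
$$
This proves (3).

Now let codeword $m$ be $\sqrt{ns_m}\,G^{(m)}/|G^{(m)}|$, where $G^{(1)},\dots,G^{(M)}$ are independent copies of $G$. Decode to the first codeword that fits $Y$, or to message 1 if none does. An error requires that the transmitted word does not fit $Y$, or that some other codeword does.

Given that $m$ is sent, the first event has probability $F_{n,\beta}(s_m)$. The other codewords are independent of $Y$, so by (3) the second event has probability at most $M/\beta^{n-1}$. The stated bound therefore holds on average over the codebook, and hence for some realization. Every realization has the prescribed powers. ∎

## 4. The normal approximation for all powers at once

Put
$$
h_r(u)=\Phi\Big(\frac{r-\lambda u}{\sigma}\Big).
$$
This function of $u$ decreases continuously from 1 to 0.

**Lemma 3.** *If $n\log\beta_n=nC+r\sqrt n+o(\sqrt n)$, then*
$$
\sup_{s\ge0}\Big|F_{n,\beta_n}(s)-h_r\big(\sqrt n\,(s-\Gamma)\big)\Big|\longrightarrow0 .
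$$

*Proof.* **Pointwise convergence.** Let $g_n=\beta_n^2-1$. Since $e^{2C}=1+\Gamma=1/(2\lambda)$, the hypothesis gives
$$
g_n=\Gamma+\frac{r/\lambda+o(1)}{\sqrt n}.
$$
In particular $\beta_n>1$ for large $n$. Fix $u\in\mathbb R$ and put $s=\Gamma+u/\sqrt n$, which is positive for large $n$. Take $x=\sqrt{ns}\,e_1$, where $e_1$ is the first unit vector.

Squaring turns $|x+Z|\le\beta_n|Z|$ into $ns+2\sqrt{ns}\,Z_1\le g_n|Z|^2$. Equivalently,
$$
2\sqrt s\,Z_1-\frac{g_n}{\sqrt n}\sum_{i=1}^n(Z_i^2-1)\ \le\ \sqrt n\,(g_n-s).
$$
The right side tends to $r/\lambda-u$. On the left, the term $i=1$ of the sum contributes $o(1)$, and the other terms are independent of $Z_1$. By the central limit theorem and Slutsky's lemma, the left side converges in law to a centered normal variable of variance
$$
4\Gamma+2\Gamma^2=\sigma^2/\lambda^2 .
$$
Thus $\psi_n(u):=F_{n,\beta_n}(\Gamma+u/\sqrt n)\to h_r(u)$.

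**Uniformity.** For fixed $z$, the set $\{x:|x+z|\le\beta_n|z|\}$ is a ball containing the origin. If it contains $\sqrt{ns}\,e_1$, then by convexity it contains $\sqrt{ns'}\,e_1$ for all $0\le s'\le s$. So $F_{n,\beta_n}$ is nonincreasing. Extend it by the value 1 for $s<0$. Then $\psi_n:\mathbb R\to[0,1]$ is nonincreasing.

We finish with Pólya's argument. For an integer $L\ge2$, choose $v_1,\dots,v_{L-1}$ with $h_r(v_j)=j/L$. By monotonicity,
$$
\sup_u|\psi_n(u)-h_r(u)|\le\frac1L+\max_j|\psi_n(v_j)-h_r(v_j)| .
$$
Let $n\to\infty$ and then $L\to\infty$. ∎

For any code, call $U=\sqrt n\,(c(X)-\Gamma)$ its *power deviation*. The two lemmas give the following statement, which assumes no power constraint.

**Proposition 4.** *Fix $r$. There is a sequence $\delta_n\to0$ such that the following hold for all large $n$.*

*(a) Every code with at least $M_n(r)$ messages has $P_e\ge\mathbb E\,h_r(U)-\delta_n$.*

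*(b) For every list of $M_n(r)$ nonnegative powers, some deterministic code with exactly these powers has $P_e\le\mathbb E\,h_r(U)+\delta_n$.*

*Proof.* Apply Lemma 2(a) with $\beta^n=M_n(r)/n$, and Lemma 2(b) with $\beta^{n-1}=nM_n(r)$. Each remainder term is at most $1/n$. Both choices satisfy $n\log\beta=nC+r\sqrt n+O(\log n)$, so Lemma 3 applies to both. ∎

## 5. Proof of Theorem 1

Call a real random variable $T$ *feasible* if $\mathbb ET=0$ and $\mathbb ET^2\le V$. The substitution $\Pi=(r-\lambda T)/\sigma$ gives
$$
k(r)=\inf_{T\text{ feasible}}\mathbb E\,h_r(T). \tag{4}
$$

**Converse.** An admissible code has $\mathbb EU\le0$ and $\operatorname{Var}U\le V$. So $T=U-\mathbb EU$ is feasible, and $T\ge U$. Since $h_r$ decreases, $\mathbb E\,h_r(U)\ge\mathbb E\,h_r(T)\ge k(r)$. By Proposition 4(a), for large $n$,
$$
P_e^*(n,M)\ge k(r)-\delta_n\qquad\text{for all }M\ge M_n(r). \tag{5}
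$$

**Achievability.** The infimum in (4) may be restricted to bounded $T$. Indeed, let $T$ be feasible and put $T_a=T\,\mathbf 1\{|T|\le a\}$. Then $T_a-\mathbb ET_a$ is bounded and feasible, and it tends to $T$ pointwise as $a\to\infty$. Since $h_r$ is bounded and continuous, the expectations converge.

So fix a bounded feasible $T$, with quantile function $q:(0,1)\to\mathbb R$. Let $M=M_n(r)$, and let $u_m$ be the average of $q$ over $\big(\frac{m-1}M,\frac mM\big)$. By linearity and Jensen's inequality,
$$
\frac1M\sum_m u_m=0,\qquad \frac1M\sum_m u_m^2\le V .
$$
The $u_m$ are bounded independently of $n$. Hence the powers $s_m=\Gamma+u_m/\sqrt n$ are nonnegative for large $n$, and any code with these powers is admissible.

As $n\to\infty$, the step function with values $u_1,\dots,u_M$ tends to $q$ at every continuity point of $q$. Since $q$ is monotone, this is almost every point. Proposition 4(b) and bounded convergence now give admissible deterministic codes with
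$$
P_e\le\frac1M\sum_m h_r(u_m)+\delta_n\longrightarrow\mathbb E\,h_r(T).
$$
Taking the infimum over $T$ gives $\limsup_nP_e^*(n,M_n(r))\le k(r)$. Together with (5), this proves (1).

**The rate form.** We check that $k$ increases strictly and continuously from 0 to 1. It is continuous because (4) is an infimum of functions of $r$ with a common Lipschitz constant. For $a>\sqrt V$, Chebyshev's inequality gives $\mathbb P(|T|\le a)\ge1-V/a^2>0$ for every feasible $T$. Also, $T=0$ is feasible. Hence
$$
(1-V/a^2)\,h_r(a)\le k(r)\le h_r(0).
$$
The upper bound gives $k(-\infty)=0$. The lower bound gives $k(+\infty)=1$, since $a$ can be arbitrarily large. For $r'>r$ we have $h_{r'}>h_r$ everywhere, so
$$
k(r')\ge k(r)+(1-V/a^2)\min_{|u|\le a}\big(h_{r'}(u)-h_r(u)\big)>k(r).
$$
The right side of (2) is therefore the unique $r^*$ with $k(r^*)=\epsilon$.

If $r<r^*$, then (1) gives $M^*(n,\epsilon)\ge M_n(r)$ for large $n$. If $r>r^*$, then (5) gives $M^*(n,\epsilon)<M_n(r)$ for large $n$. Letting $r\to r^*$ from each side proves (2). ∎

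## 6. A by-product: multifaceted constraints

This section is not needed for Theorem 1. Let $f_1,\dots,f_\ell:\mathbb R\to[0,\infty)$ be Borel functions, and let $b_1,\dots,b_\ell\ge0$. Let $\mathcal U$ be the set of laws of integrable random variables $T$ with
$$
\mathbb ET\le0,\qquad \mathbb Ef_i(T)\le b_i\quad(1\le i\le\ell).
$$
Assume that $\mathcal U$ is nonempty.

**Corollary 5.** *Consider random codes with $M_n(r)$ messages whose power deviation has its law in $\mathcal U$. The infimum of their error probabilities tends to $\inf_{\mathcal U}\mathbb E\,h_r(T)$. This last infimum may be restricted to laws with at most $\ell+2$ atoms.*

Theorem 1 of [2] proves this limit under two further hypotheses: every $f_i$ is lower semicontinuous, and some $f_i$ is eventually nondecreasing and tends to infinity.

*Proof.* The lower bound is Proposition 4(a).

For the upper bound, take any law in $\mathcal U$. We use the standard fact that the mean of an integrable random vector with values in a set $A\subseteq\mathbb R^d$ lies in the convex hull of $A$. Applied to $(T,f_1(T),\dots,f_\ell(T),h_r(T))$, it gives a finitely supported law with the same expectations.

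On that finite support, minimize $\mathbb E\,h_r(T)$ over the weights, keeping the total mass, $\mathbb ET$ and each $\mathbb Ef_i(T)$ fixed. This linear program has a nonempty compact feasible set and $\ell+2$ equality constraints. So it has an optimal solution with at most $\ell+2$ nonzero weights.

Draw the seed $T$ from this law. Given $T$, use the code of Proposition 4(b) with all powers equal to $\Gamma+T/\sqrt n$, which is nonnegative for large $n$. Its power deviation is $T$, and its error probability is at most $\mathbb E\,h_r(T)+\delta_n$. ∎

## References

1. A. Mahmood and A. B. Wagner, "Channel coding for Gaussian channels with mean and variance constraints," arXiv:2501.10953, 2025.
2. A. Mahmood and A. B. Wagner, "Channel coding for Gaussian channels with multifaceted power constraints," arXiv:2511.14849, 2025.
3. A. Mahmood, A. B. Wagner and M. M. Wilde, "Communication over classical–quantum channels under mean and variance cost constraints," arXiv:2612.12406, 2026.
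4. A. Mahmood and A. B. Wagner, "Channel coding with mean and variance cost constraints," *IEEE Trans. Inf. Theory* 71, 2025.
5. C. E. Shannon, "Communication in the presence of noise," *Proc. IRE* 37, 1949.
6. C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.* 38, 1959.
7. M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory* 55, 2009.
8. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory* 56, 2010.
9. E. MolavianJazi and J. N. Laneman, "A second-order achievable rate region for Gaussian multi-access channels via a central limit theorem for functions," *IEEE Trans. Inf. Theory* 61, 2015.
10. S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory* 40, 1994.
11. M. Hayashi and H. Nagaoka, "General formulas for capacity of classical-quantum channels," *IEEE Trans. Inf. Theory* 49, 2003.
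12. G. Vazquez-Vilar, "Error probability bounds for Gaussian channels under maximal and average power constraints," *IEEE Trans. Inf. Theory* 67, 2021; arXiv:1907.03163.
13. Y. Lomnitz and M. Feder, "Communication over individual channels," arXiv:0901.1473, 2009.
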